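\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs, enumerate}

\title[An explicit criterion for smooth weight monoids]{An explicit criterion for the weight monoids of smooth affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_{\ge 0}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
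\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\wm}{\Gamma}
\newcommand{\owm}{\overline{\Gamma}}
\newcommand{\ms}{\mathrm M_{\Gamma}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\SN}{\Sigma^N}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over $\C$. We give a formula for the spherical roots of a smooth affine spherical $G$-variety in terms of its weight monoid. We deduce that a normal monoid of dominant weights belongs to such a variety if and only if two integers computed from it are equal. This removes from the criterion of G.~Pezzini and B.~Van Steirteghem both the search through sets of spherical roots and the list of spherical modules. We also determine for which of these monoids the moduli scheme of V.~Alexeev and M.~Brion is irreducible.
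\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $G$ be a connected reductive group over $\C$. The coordinate ring of an affine spherical $G$-variety $X$ is multiplicity free, so as a $G$-module it is described by its set of highest weights, the \textbf{weight monoid} $\wm(X)$. I.~Losev \cite{Lo1} proved F.~Knop's conjecture that $\wm(X)$ determines $X$ when $X$ is smooth. The weight monoids of the smooth affine spherical varieties are called \textbf{smooth}. By \cite[Theorem 11.2]{Kn11} they are the local models for the moment polytopes of multiplicity free Hamiltonian manifolds.

Pezzini and Van Steirteghem characterized the smooth monoids in \cite[Theorem 4.2]{PVS}. Their criterion asks whether \emph{some} maximal set of spherical roots adapted to $\wm$ passes the smoothness test of R.~Camus \cite{Ca,Ga}, which involves a comparison with the list of spherical modules. For $G$-saturated monoids there is only one maximal set, and they obtain a direct criterion \cite[Theorem 1.12]{PVS}. R.~Avdeev and S.~Cupit-Foutou \cite{ACF} showed that the maximal set is also unique for the weight monoids of factorial varieties. In general there can be exponentially many maximal sets, and these results do not say which one to take. G.~Gagliardi, J.~Hofscheier and H.~Pearson \cite{GHP} recently proved a smoothness criterion whose statement avoids the list of spherical modules. It has the spherical roots among its inputs, so it leaves the search in place.

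In this paper we give a direct criterion for \emph{all} normal monoids. Theorem~\ref{thm:roots} computes the spherical roots of a smooth affine spherical variety from its weight monoid. The natural guess, that every spherical root adapted to $\wm$ occurs, is false, and the correct answer involves a parity rule. Theorem~\ref{thm:main} then expresses the smoothness of $\wm$ as one equality between two integers. As applications, we decide smoothness in polynomial time (Corollary~\ref{cor:poly}) and we determine when the moduli scheme of a smooth monoid is irreducible (Corollary~\ref{cor:moduli}).

To state the results, choose a Borel subgroup $B$ of $G$ and a maximal torus in it. Let $\Lambda^+$ be the monoid of dominant weights and $S$ the set of simple roots. For $S'\subset S$ let $R^+(S')$ be the set of positive roots in $\N S'$. We put $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group. For a weight or a set of weights $A$, we denote by $S^p(A)$ the set of simple roots orthogonal to $A$.

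Let $\wm\subset\Lambda^+$ be a \textbf{normal} monoid, that is, a finitely generated one with $\wm=\Z\wm\cap\Qp\wm$. Every weight monoid of an affine spherical variety is normal. Let $\wm^\vee\subset\Hom_\Z(\Z\wm,\Q)$ be the dual cone, and $\E(\wm)$ the set of primitive elements of $\Hom_\Z(\Z\wm,\Z)$ on its extremal rays. The positive multiples of the elements of $\E(\wm)$ are called \textbf{extremal}. We regard simple coroots as elements of $\wm^\vee$, by restriction to $\Z\wm$. For $\alpha\in S\cap\Z\wm$ we put
\[
a(\alpha)=\bigcup_{\delta\in\E(\wm),\ \<\delta,\alpha\>=1}\{\delta,\ \alpha^\vee-\delta\}.
\]

\begin{table}\caption{spherically closed spherical roots}\label{table}
\begin{tabular}{llll}
Support & $\sigma$ & $S^0(\sigma)$ & $S^+(\sigma)$\\ \hline
$\sA_1$ & $\alpha$ or $2\alpha$ & $\emptyset$ & $\alpha$\\
$\sA_1\times\sA_1$ & $\alpha+\alpha'$ & $\emptyset$ & $\alpha,\alpha'$\\
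$\sA_n$, $n\ge2$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_2,\dots,\alpha_{n-1}$ & $\alpha_1,\alpha_n$\\
$\sA_3$ & $\alpha_1+2\alpha_2+\alpha_3$ & $\alpha_1,\alpha_3$ & $\alpha_2$\\
$\sB_n$, $n\ge2$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_2,\dots,\alpha_{n-1}$ & $\alpha_1$\\
 & $2(\alpha_1+\dots+\alpha_n)$ & $\alpha_2,\dots,\alpha_n$ & $\alpha_1$\\
$\sB_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_1,\alpha_2$ & $\alpha_3$\\
$\sC_n$, $n\ge3$ & $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ & $\alpha_3,\dots,\alpha_n$ & $\alpha_2$\\
$\sD_n$, $n\ge4$ & $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ & $\alpha_2,\dots,\alpha_n$ & $\alpha_1$\\
$\sF_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_1,\alpha_2,\alpha_3$ & $\alpha_4$\\
$\sG_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_2$ & $\alpha_1$\\
 & $\alpha_1+\alpha_2$ & $\emptyset$ & $\alpha_2$
\end{tabular}
\end{table}

In Table~\ref{table} the simple roots in the support $\supp(\sigma)$ are numbered as in Bourbaki. The third column defines $S^0(\sigma)$, and the last one records the set $S^+(\sigma)=\{\alpha\in S\colon\<\alpha^\vee,\sigma\>>0\}$. The conditions in the next definition come from \cite{BVS,PVS}; their meaning is recalled in Theorem~\ref{thm:classif}.

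\begin{definition}\label{def:SN}
The set $\SN(\wm)$ consists of the elements $\sigma\in\N S$ listed in Table~\ref{table} such that:
\begin{enumerate}[(1)]
\item $\sigma\in\Z\wm$;
\item $S^0(\sigma)\subset S^p(\wm)$, and $\alpha_n\notin S^p(\wm)$ if $\sigma=\alpha_1+\dots+\alpha_n$ has support of type $\sB_n$;
\item if $\sigma\notin S$, every $\delta\in\E(\wm)$ with $\<\delta,\sigma\>>0$ is a positive multiple of a simple coroot;
\item if $\sigma\in S$, then $a(\sigma)$ has exactly two elements, both lie in $\wm^\vee$, and $\<\delta,\sigma\>\le1$ for all $\delta\in\E(\wm)$;
\item if $\sigma=2\alpha$ with $\alpha\in S$, then $\alpha^\vee$ takes even values on $\wm$;
\item if $\sigma=\alpha+\alpha'$ has support of type $\sA_1\times\sA_1$, then $\alpha^\vee=\alpha'^\vee$ on $\wm$.
\end{enumerate}
A simple root $\alpha\in\SN(\wm)$ \textbf{conflicts} with $\sigma\in\SN(\wm)$ if there is a $\delta\in a(\alpha)$ with $\<\delta,\sigma\>>0$ such that $\sigma\notin S$ or $\delta\notin a(\sigma)$.
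\end{definition}

We now single out one subset of $\SN(\wm)$ without conflicts.

\begin{definition}\label{def:Sigma}
For $\alpha\in S\cap\SN(\wm)$, let $\alpha=\beta_1,\beta_2,\dots,\beta_k=\alpha^*$ be the path from $\alpha$ to $\alpha^*$ in the Dynkin diagram. Let $m(\alpha)$ be the largest $m\le k$ such that $\beta_i+\beta_{i+1}\in\SN(\wm)$ for all $i<m$. The set $\Sigma^\circ_\wm$ is obtained from $\SN(\wm)$ by deleting, for each such $\alpha$,
\begin{itemize}
\item[-] the root $\alpha$, if $m(\alpha)$ is even;
\item[-] the root $\beta_1+\beta_2$, if $m(\alpha)$ is odd and greater than $1$.
\end{itemize}
The set $\Sigma_\wm$ is obtained from $\Sigma^\circ_\wm$ by deleting all simple roots that conflict with an element of $\Sigma^\circ_\wm$.
\end{definition}

\begin{theorem}\label{thm:roots}
If $X$ is a smooth affine spherical $G$-variety with weight monoid $\wm$, then its set of N-spherical roots is $\SN(X)=\Sigma^\circ_\wm=\Sigma_\wm$.
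\end{theorem}

The definition of $\SN(X)$ is recalled in Section~\ref{sec:comb}, and the theorem is proved in Section~\ref{sec:roots}. Since $\wm(X)$ and $\SN(X)$ determine $X$, it is an explicit form of Losev's theorem. Our criterion requires one more definition.

\begin{definition}\label{def:numbers}
For a subset $\Sigma$ of $\SN(\wm)$ we introduce the following data.
\begin{enumerate}[1.]
\item $F=\{\lambda\in\wm\colon\lambda+\mu\in\N\Sigma\text{ for some }\mu\in\wm\}$. This is a face of $\wm$.
\item $S'=S^p(F)$ and $\Sigma'=\Sigma\cap\Z S'$.
\item $\owm$ is the image of $\wm$ in the lattice $\Z\wm/\Z F$. Since $\Z F\cap\Z S'=0$, we identify $\Z\Sigma'$ with its image in this lattice.
\item $\HH$ is the set of minimal generators $\lambda$ of $\owm$ with $(\lambda+\N\Sigma')\cap\owm=\{\lambda\}$.
\item For $\lambda\in\owm$ we put
\[
d(\lambda)=\prod_{\beta\in R^+(S')}\Bigl(1+\frac{\<\beta^\vee,\lambda\>}{\height\beta^\vee}\Bigr),
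\]
where $\height$ denotes the height. This is Weyl's dimension formula for the Levi subgroup with simple roots $S'$.
\item $e(\wm,\Sigma)=\sum_{\lambda\in\HH}d(\lambda)$.
\item $c(\wm,\Sigma)=\rk\Z\owm+|R^+(S')|-|R^+(S^p(\wm))|$.
\end{enumerate}
\end{definition}

The following is our main result. Its proof is completed in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Every normal submonoid $\wm$ of $\Lambda^+$ satisfies
\[
e(\wm,\Sigma_\wm)\ \ge\ c(\wm,\Sigma_\wm).
\]
Equality holds if and only if $\wm$ is the weight monoid of a smooth affine spherical $G$-variety.
\end{theorem}

When $G$ is a torus this is the classical criterion: modulo its invertible elements, $\wm$ must have as many minimal generators as its rank.

\begin{corollary}\label{cor:poly}
Given the root datum of $G$, a basis of $\Z\wm$ and integral linear inequalities defining $\Qp\wm$, one can decide in polynomial time whether $\wm$ is smooth.
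\end{corollary}

Let $\ms$ be Alexeev and Brion's moduli scheme \cite{AB} of affine spherical varieties with weight monoid $\wm$. It is known to be an affine space when $\wm$ is $G$-saturated or is the weight monoid of a factorial variety \cite{ACF}; the case of spherical modules goes back to S.~Papadakis and Van Steirteghem \cite{PaVS}. In Section~\ref{sec:moduli} we settle the case of smooth monoids.

\begin{corollary}\label{cor:moduli}
Let $X$ be a smooth affine spherical $G$-variety with weight monoid $\wm$. If $m(\alpha)=1$ for all $\alpha\in S\cap\SN(\wm)$, then the scheme $\ms$ is an affine space. Otherwise it is reducible. The first case occurs whenever $X$ is homogeneous, and whenever $G$ has no simple factor of type $\sA_n$ ($n\ge2$), $\sD_{2n+1}$ or $\sE_6$.
\end{corollary}

Example~\ref{ex:parity} shows that $m(\alpha)$ takes every value $\ge2$ on smooth monoids, so both branches of the parity rule are needed.

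\begin{remark}
\begin{enumerate}[(a)]
\item Like the criterion of \cite{PVS}, our results rest on the classification of spherical varieties conjectured in \cite{Lu} and completed in \cite{BP}, which enters through Theorem~\ref{thm:classif}. Our arguments do not consult the list of spherical modules or the list of smooth affine spherical varieties in \cite{KVS}.
\item The induction by localization in Proposition~\ref{prop:nonsimple} is Losev's method \cite{Lo1}, and our non-extremal colors are close to his ``hidden'' divisors. Testing smoothness by comparing a local model with a module, as we do in Section~\ref{sec:criterion}, is an idea that goes back to Brion \cite{Br} and Camus \cite{Ca}.
\end{enumerate}
\end{remark}

\section{Combinatorics of affine spherical varieties}\label{sec:comb}

\subsection{Spherical roots and colors}
Let $X$ be an affine spherical $G$-variety with weight monoid $\wm$. For $\lambda\in\wm$ let $\C[X]_\lambda$ be the simple submodule of highest weight $\lambda$, and $f_\lambda$ a highest weight vector in it. The \textbf{root monoid} $\mathscr M_X$ is generated by the weights $\lambda+\mu-\nu$ with $\C[X]_\nu\subset\C[X]_\lambda\C[X]_\mu$. By \cite[Theorem 1.3]{Kn96} there is a unique linearly independent set $\SN(X)$ that generates the same group and the same cone as $\mathscr M_X$. Its elements are the \textbf{N-spherical roots} of $X$. Note that $\mathscr M_X\subset\N\SN(X)$.

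Let $\D(X)$ be the finite set of $B$-stable prime divisors of $X$. For $D\in\D(X)$ define $\rho(D)\in\Hom_\Z(\Z\wm,\Z)$ by $\<\rho(D),\lambda\>=\operatorname{ord}_Df_\lambda$. We call $D$ \textbf{extremal} if $\rho(D)$ is. A simple root \textbf{moves} $D$ if its minimal parabolic subgroup does not stabilize $D$. The divisors moved by some simple root are the \textbf{colors}.

We use the following standard facts. For (a) and (b) see \cite{Kn91}; in (b) one takes a $G$-invariant valuation with center $X'$. Parts (c) and (d) are due to Luna. They are \cite[Propositions 3.1, 3.2 and Lemma 3.3]{Lo1}, rewritten for $\SN(X)$ by means of \cite[Proposition 2.7 and Lemma 2.22]{PVS}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[(a)]
\item The vectors $\rho(D)$, $D\in\D(X)$, are nonzero and generate the cone $\wm^\vee$.
\item For every irreducible closed $G$-stable subset $X'\subset X$ there is a $v\in\wm^\vee$, nonpositive on $\SN(X)$, such that $\<v,\lambda\>>0$ exactly when $\C[X]_\lambda$ vanishes on $X'$.
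\item Let $\alpha\in S$.
\begin{itemize}
\item[-] If $\alpha\in S^p(\wm)$, it moves no color.
\item[-] If $\alpha\in\SN(X)$, it moves exactly two colors. Their images under $\rho$ are the two distinct elements of $a(\alpha)$, and $\<\rho(D),\alpha\>\le0$ for all other $D\in\D(X)$.
\item[-] If $2\alpha\in\SN(X)$, it moves one or two colors, each with image $\frac12\alpha^\vee$.
\item[-] In all other cases $\alpha$ moves exactly one color, with image $\alpha^\vee$.
\end{itemize}
\item If $\alpha+\alpha'\in\SN(X)$ has support of type $\sA_1\times\sA_1$, then $\alpha$ and $\alpha'$ move the same color.
\end{enumerate}
\end{proposition}

\subsection{The varieties with a given weight monoid}

\begin{theorem}[\cite{PVS}, see also \cite{ACF,BVS}]\label{thm:classif}
Let $\wm$ be normal. The map $X\mapsto\SN(X)$ is a bijection from the isomorphism classes of affine spherical $G$-varieties with weight monoid $\wm$ to the subsets of $\SN(\wm)$ without conflicts. The maximal subsets without conflicts correspond to the irreducible components of $\ms$. If $X$ is smooth, then $\SN(X)$ is maximal.
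\end{theorem}

\begin{proof}
For spherically closed spherical roots this is \cite[Propositions 2.2, 2.3, 2.23, 2.24 and Corollary 2.14]{PVS}, together with \cite[Theorem 1.2]{Lo1}. One passes to N-spherical roots by doubling the simple roots $\gamma$ with $a(\gamma)=\{\frac12\gamma^\vee\}$; see \cite[Corollary 2.17]{BVS} for the resulting Definition~\ref{def:SN}. The doubling does not affect the pairwise condition of \cite[Proposition 2.24]{PVS}. Indeed, $\frac12\gamma^\vee$ is nonpositive on all other adapted roots by \cite[Lemma 2.25]{PVS}, and it does not lie in $a(\alpha)$ for a simple root $\alpha\ne\gamma$ because $\<\gamma^\vee,\alpha\>\le0$.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $\wm$ be normal.
\begin{enumerate}[(a)]
\item If $\alpha\in S\cap\SN(\wm)$, then $\alpha^\vee$ is the sum of the two elements of $a(\alpha)$, and it is not extremal. An extremal element of $a(\alpha)$ is nonpositive on $\SN(\wm)\setminus S$.
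\item If $\tau\in\SN(\wm)\setminus S$, then $\beta^\vee$ is extremal for some $\beta\in S^+(\tau)$.
\item If $\tau\in\SN(\wm)\setminus S$ and $\alpha\in\supp(\tau)\cap\Z\wm$, then one of the following holds:
\begin{itemize}
\item[-] $\tau=2\alpha$;
\item[-] $\tau=\alpha+\beta$ with support of type $\sA_2$;
\item[-] $\supp(\tau)$ has type $\sB_2$, $\sG_2$ or $\sC_n$, and $S^+(\tau)$ consists of one root, which is equal or adjacent to $\alpha$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The involution $\delta\mapsto\alpha^\vee-\delta$ has only one fixed point, so it exchanges the two elements of $a(\alpha)$. These lie in $\wm^\vee$, and they are not proportional since both take the value $1$ on $\alpha$. Hence $\alpha^\vee$ is not extremal. If an extremal $\delta\in a(\alpha)$ were positive on an element of $\SN(\wm)\setminus S$, it would be a positive multiple of a simple coroot $\beta^\vee$. Then $\<\beta^\vee,\alpha\>>0$, so $\beta=\alpha$ and $\alpha^\vee$ would be extremal.

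(b) Some simple coroot is positive on $\tau$, hence so is some element of $\E(\wm)$. Now apply Definition~\ref{def:SN}(3).

(c) As $\alpha\in\Z\wm$, it is orthogonal to $S^p(\wm)$. So it is neither in $S^0(\tau)$ nor adjacent to it. Type $\sA_1\times\sA_1$ is excluded by Definition~\ref{def:SN}(6), evaluated at $\alpha$. Table~\ref{table} leaves $2\alpha$, the roots $\alpha_1+\alpha_2$ of types $\sA_2$, $\sB_2$, $\sG_2$, and the root of type $\sC_n$ with $\alpha=\alpha_1$.
\end{proof}

\subsection{Localization and the closed orbit}
Let $X$ again be an affine spherical $G$-variety with weight monoid $\wm$.

\begin{proposition}[Losev]\label{prop:loc}
Let $\mu\in\wm$, let $P\supset B$ be the parabolic subgroup with simple roots $S^p(\mu)$, and let $P=P^uL$ be its standard Levi decomposition. There is an affine spherical $L$-variety $X(\mu)$ such that $\{f_\mu\ne0\}\cong P^u\times X(\mu)$ and
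\[
\wm(X(\mu))=\wm+\Z\mu,\qquad\SN(X(\mu))=\SN(X)\cap\Z S^p(\mu).
\]
\end{proposition}

\begin{proof}
This is \cite[Theorem 5.1 and Propositions 5.3, 5.4]{Lo1}, where spherical roots are taken primitive in $\Z\wm$. By \cite[Theorem 2]{Lo2}, recalled in \cite[Proposition 2.7]{PVS}, whether a primitive root $\sigma$ must be doubled depends only on $\sigma$, on $S^p(\wm)$ and, if $\sigma\in S$, on the images of the two colors it moves. These data agree for $X$ and $X(\mu)$ by \cite[Proposition 5.3]{Lo1}.
\end{proof}

If $\mu$ lies in the relative interior of $\Qp\wm$, then $X(\mu)$ is a torus. This gives the usual formula
\begin{equation}\label{eq:dim}
\dim X=\rk\Z\wm+|R^+(S)|-|R^+(S^p(\wm))|.
\end{equation}
Since $\C[X]^G=\C$, the variety $X$ has a unique closed orbit. It is contained in every nonempty closed $G$-stable subset.

\begin{lemma}\label{lem:closed}
The weight monoid of the closed orbit $Y$ of $X$ is
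\[
\wm(Y)=\{\lambda\in\wm\colon\lambda+\mu\in\N\SN(X)\text{ for some }\mu\in\wm\}.
\]
\end{lemma}

\begin{proof}
The monoid $\wm(Y)$ consists of the $\lambda$ such that $\C[X]_\lambda$ does not vanish on $Y$. For such a $\lambda$ the module $\C[X]_\lambda$ has no zeros, so it generates the unit ideal. Then some product $\C[X]_\lambda\C[X]_\mu$ contains the trivial module, and $\lambda+\mu\in\mathscr M_X$. Conversely, take $v$ as in Proposition~\ref{prop:facts}(b) for $X'=Y$. If $\lambda+\mu\in\N\SN(X)$, then $\<v,\lambda+\mu\>\le0$, and so $\<v,\lambda\>=0$.
\end{proof}

\section{A numerical smoothness criterion}\label{sec:criterion}

In this section $X$ is any affine spherical $G$-variety, $\wm=\wm(X)$ and $\Sigma=\SN(X)$. We use the data of Definition~\ref{def:numbers}, and abbreviate $e=e(\wm,\Sigma)$ and $c=c(\wm,\Sigma)$. The cone $K=\Qp\owm$ is strictly convex. Let $\HH_0$ be the set of primitive vectors $\lambda$ on the extremal rays of $K$ such that $(\lambda+\Qp\Sigma')\cap K=\{\lambda\}$, and put $e_0=\sum_{\lambda\in\HH_0}d(\lambda)$. Clearly $\HH_0\subset\HH$.

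\begin{theorem}\label{thm:criterion}
We have $c\le e_0\le e$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is smooth;
\item $e=c$;
\item $e_0=c$, and $\HH_0\cup\Sigma'$ generates the group $\Z\owm$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1:} We reduce to the case $\wm\cap\N\Sigma=0$. By Lemma~\ref{lem:closed}, $F$ is the weight monoid of the closed orbit $Y$. Let $\mu$ be the sum of a finite set of generators of $F$. The open set $\{f_\mu\neq0\}$ meets $Y$, and the singular locus of $X$ is closed and $G$-stable. Hence $X$ is smooth if and only if $X(\mu)$ is. By Proposition~\ref{prop:loc}, $X(\mu)$ has weight monoid $\wm+\Z F$ and N-spherical roots $\Sigma'$.

Suppose that $\sigma=\lambda-\nu\in\N\Sigma'$ with $\lambda\in\wm$ and $\nu\in F$. Choose $\nu'\in\wm$ with $\nu+\nu'\in\N\Sigma$. Then $\lambda+\nu'\in\N\Sigma$, so $\lambda\in F$ and $\sigma\in\Z F\cap\Z S'=0$. Thus $(\wm+\Z F)\cap\N\Sigma'=0$, and the face attached to $X(\mu)$ is the group $\Z F$. It follows that $X$ and $X(\mu)$ have the same data $S',\Sigma',\owm,\HH,\HH_0,e,e_0,c$.

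We replace $X$ by $X(\mu)$ and $G$ by the Levi subgroup. Now $F$ is a group of characters of $G$, $S'=S$, $\Sigma'=\Sigma$ and $K\cap\Qp\Sigma=0$. The subalgebra $\bigoplus_{\lambda\in F}\C[X]_\lambda$ restricts isomorphically onto $\C[Y]$, which gives a retraction $X\to Y$. By \eqref{eq:dim} we have $c=\dim X-\dim Y$.

\underline{Step 2:} We show that
\begin{equation}\label{eq:gen}
K\subset\Qp\HH_0-\Qp\Sigma\qquad\text{and}\qquad\owm\subset\N\HH-\N\Sigma.
\end{equation}
For $\lambda\in K$ the polyhedron $Q=\{\sigma\in\Qp\Sigma\colon\lambda+\sigma\in K\}$ contains $0$, and it is bounded because $K\cap\Qp\Sigma=0$. Choose $\sigma\in Q$ of maximal height. No nonzero element of $\Qp\Sigma$ can be added to $\lambda+\sigma$ without leaving $K$, and every summand of $\lambda+\sigma$ in $K$ inherits this property. Decomposing $\lambda+\sigma$ along extremal rays, we get $\lambda+\sigma\in\Qp\HH_0$. The second inclusion follows in the same way from the finite set $Q\cap\N\Sigma$ and a decomposition into minimal generators.

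\underline{Step 3:} We prove that $c\le e_0$. Lift each $h\in\HH_0$ to $\tilde h\in\wm$, and let $V$ be the dual of $\bigoplus_{h\in\HH_0}\C[X]_{\tilde h}$. Then $\dim V=e_0$, and we have a $G$-morphism
\[
\varphi\colon X\to Y\times V.
\]
Let $X'$ be an irreducible component of $\varphi^{-1}(Y\times0)$, and take $v$ as in Proposition~\ref{prop:facts}(b). Then $v$ is zero on $F$, positive on $\HH_0$ and nonpositive on $\Sigma$. A nonzero element of $K$ does not lie in $-\Qp\Sigma$, since it is dominant. So \eqref{eq:gen} shows that $v$ is positive on $K\setminus\{0\}$, which means that $X'=Y$.

Hence the fibers of $\varphi$ through the points of $Y$ are single points. The set of points of $X$ that are not isolated in their fiber is closed, $G$-stable and disjoint from $Y$, so it is empty. Thus $\varphi$ is quasi-finite, and $c\le e_0$.

\underline{Step 4:} (i) $\Rightarrow$ (ii). Let $I=\bigoplus_{\lambda\in\wm\setminus F}\C[X]_\lambda$ be the ideal of $Y$, and let $\lambda\in\wm$ have its image in $\HH$. Suppose that $\C[X]_\lambda\subset I^2$. Then $\C[X]_\lambda\subset\C[X]_\mu\C[X]_\nu$ for some $\mu,\nu\in\wm\setminus F$, and $\mu+\nu\in\lambda+\N\Sigma$. By the definition of $\HH$ this forces $\lambda=\mu+\nu$ in $\owm$, which is impossible for a minimal generator. So the sum of all these $\C[X]_\lambda$ injects into $I/I^2$. This sum is a free $\C[Y]$-module of rank $e$. If $X$ is smooth, then $I/I^2$ has rank $c$, whence $e\le c$.

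\underline{Step 5:} (ii) $\Rightarrow$ (iii). From $c\le e_0\le e=c$ we get $\HH_0=\HH$, and we conclude by \eqref{eq:gen}.

\underline{Step 6:} (iii) $\Rightarrow$ (i). Since $e_0=c$, the quasi-finite morphism $\varphi$ is dominant. Let $x$ be a point of the open orbit of $X$. Its stabilizer $H$ has finite index in the stabilizer $H'$ of $\varphi(x)$, so the two have the same identity component $H^\circ$. The orbit map embeds $\C[X]$ into $\C[G]^{H^\circ}$, which is multiplicity free because $G/H^\circ$ has an open $B$-orbit.

An element $g\in H'$ acts on $\C[G]^{H^\circ}$ by right translation, hence on each $\C[X]_\lambda$ by a scalar $\chi(\lambda)$. As $g$ acts by an algebra automorphism, $\chi$ extends to a character of $\Z\wm$ that is trivial on $\mathscr M_X$, and therefore on $\Z\Sigma$. It is also trivial on $F$ and on the weights $\tilde h$, because $g$ fixes $\varphi(x)$. By (iii) we get $\chi=1$, that is, $gx=x$. So $H'=H$ and $\varphi$ is birational. By Zariski's Main Theorem it is an open immersion into the smooth variety $Y\times V$.
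\end{proof}

\section{The spherical roots of a smooth affine spherical variety}\label{sec:roots}

In this section we prove Theorem~\ref{thm:roots}. Throughout, $X$ is a \emph{smooth} affine spherical $G$-variety, $\wm=\wm(X)$ and $\Sigma=\SN(X)$. By Luna's slice theorem, $X$ is a $G$-vector bundle $\pi\colon X\to Y$ over its closed orbit $Y=G/H$, and $H$ is reductive; see \cite[Corollary 2.2]{KVS}. Since $\C[Y]$ is a subalgebra of $\C[X]$, we have $\mathscr M_Y\subset\mathscr M_X$, and so
\begin{equation}\label{eq:rootsY}
\SN(Y)\subset\Qp\Sigma.
\end{equation}
Let $\D_Y$ be the set of elements of $\D(X)$ that contain $Y$.

\subsection{Non-extremal colors}

\begin{lemma}\label{lem:dual}
\begin{enumerate}[(a)]
\item The elements of $\D(X)\setminus\D_Y$ are the preimages under $\pi$ of the colors of $Y$.
\item There is an involution $D\mapsto D^*$ of $\D(X)\setminus\D_Y$ with the following properties. A simple root $\alpha$ moves $D$ if and only if $\alpha^*$ moves $D^*$. The divisor $D+D^*$ is the divisor of $f_{\mu_D}$ for some $\mu_D\in\wm(Y)$, and $S^p(\mu_D)$ consists of the simple roots that move neither $D$ nor $D^*$.
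\item The vectors $\rho(E)$, $E\in\D_Y$, are linearly independent and generate the face of $\wm^\vee$ orthogonal to $\wm(Y)$. In particular they are extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Scalar multiplication in the fibers commutes with $G$, so it stabilizes each $D\in\D(X)$. Hence $\pi(D)=D\cap Y$. If this is not $Y$, then $D=\pi^{-1}(\pi(D))$. From now on we identify $\D(X)\setminus\D_Y$ with the set of colors of $Y$.

(b) After passing to a finite cover of $G$, we may assume that $\C[G]$ is factorial. Let $\widehat\wm$ be the monoid of weights $(\lambda,\chi)$ of the $B\times H$-eigenvectors in $\C[G]$. An eigenvector is determined up to a scalar by its weight, because $B\times H$ has a dense orbit in $G$. The preimage in $G$ of a color $D$ of $Y$ has an equation, which is an eigenvector of some weight $(\omega_D,\chi_D)$. A simple root $\alpha$ moves $D$ exactly when $\<\alpha^\vee,\omega_D\>>0$. By unique factorization, the weights $(\omega_D,\chi_D)$ freely generate $\widehat\wm$ modulo its invertible elements.

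Since $H$ is reductive, a $G$-module contains the $H$-character $\chi$ if and only if its dual contains $-\chi$. So $(\lambda,\chi)\mapsto(\lambda^*,-\chi)$ is an automorphism of $\widehat\wm$, and it permutes the free generators. Thus the eigenvector of weight $(\omega_D^*,-\chi_D)$ is the equation of a color, which we call $D^*$. The product of the two equations is $H$-invariant, and we take $\mu_D=\omega_D+\omega_D^*$.

(c) For $\lambda\in\wm(Y)$ the function $f_\lambda$ does not vanish on $Y$, so $\rho(E)$ is orthogonal to $\wm(Y)$ when $E\in\D_Y$. By (b) this holds for no other element of $\D(X)$. The linear independence is the usual consequence of local factoriality; see \cite[Theorem 3.14]{PVS}.
\end{proof}

The next lemma is the key to Theorem~\ref{thm:roots}. It attaches a spherical root of $Y$ to every non-extremal divisor.

\begin{lemma}\label{lem:key}
Let $D\in\D(X)$ be non-extremal.
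\begin{enumerate}[(a)]
\item We have $D\notin\D_Y$, and $D^*$ is extremal. Every expression of $\rho(D)$ as a nonnegative combination of images of extremal divisors has the form
\begin{equation}\label{eq:rel}
\rho(D)=\rho(D^*)+\sum_{E\in\D_Y}c_E\,\rho(E).
\end{equation}
\item Exactly one simple root $\alpha$ moves $D$, and $\alpha^\vee$ is not extremal. Let $\alpha=\beta_1,\dots,\beta_k=\alpha^*$ be the path from $\alpha$ to $\alpha^*$, and put
\[
\sigma_D=2\alpha\ \text{ if }k=1,\qquad\sigma_D=\beta_1+\dots+\beta_k\ \text{ if }k\ge2.
\]
Then $\sigma_D\in\SN(Y)$, and $\alpha^\vee$, $\beta_k^\vee$ and $\rho(D^*)$ are positive on $\sigma_D$.
\item Every color other than $D$ and $D^*$ that is moved by some $\beta_i$ belongs to $\D_Y$.
\item If $i\ge2$ and $\<\beta_i^\vee,\tau\>=1$ for some $\tau\in\SN(\wm)\setminus S$, then neither $\beta_i$ nor $2\beta_i$ belongs to $\Sigma$.
\end{enumerate}
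\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:dual}(c) gives $D\notin\D_Y$. By Proposition~\ref{prop:facts}(a) we can write $\rho(D)=\sum_Ec_E\rho(E)$, where $c_E\ge0$, and $c_E=0$ unless $E$ is extremal. In particular $c_D=0$. Evaluation at $\mu_D$ shows that $D^*\ne D$ and $c_{D^*}=1$. For $E\notin\D_Y\cup\{D,D^*\}$, evaluation at $\mu_E$ gives $c_E+c_{E^*}=0$.

(b) and (c) If $\alpha$ moves $D$, then $\alpha^\vee-\rho(D)\in\wm^\vee$ by Proposition~\ref{prop:facts}(c), so $\alpha^\vee$ is not extremal. For the remaining claims we apply Proposition~\ref{prop:facts} to $Y$. By \eqref{eq:rel}, the two distinct colors $D$ and $D^*$ of $Y$ define the same linear form $\eta$ on $\Z\wm(Y)$. It is nonnegative on $\wm(Y)$ and positive on $\mu_D$. By Lemma~\ref{lem:closed}, applied to $Y$, it is positive on some $\sigma\in\SN(Y)$.

Let $\gamma$ be a simple root that moves $D$ or $D^*$. If $\gamma$ were in $\SN(Y)$, we would have $\<\eta,\gamma\>=1$. Then $D$ and $D^*$ would be the two colors moved by $\gamma$, although these have distinct images. So $\gamma\notin\SN(Y)$, and $\eta$ is a positive multiple of $\gamma^\vee$ on $\Z\wm(Y)$. We conclude:
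\begin{equation}\label{eq:movers}
\text{every simple root that moves $D$ or $D^*$ lies in $S^+(\sigma)\setminus\SN(Y)$.}
\end{equation}

Suppose first that some simple root $\alpha$ moves both colors. Then $2\alpha\in\SN(Y)$, and we may take $\sigma=2\alpha$. By \eqref{eq:movers} no other simple root moves $D$ or $D^*$, so $\alpha^*=\alpha$. This proves (b), and (c) holds because $\alpha$ moves at most two colors of $X$.

Suppose now that no simple root moves both colors, and let $\alpha$ move $D$. Then $\alpha^*$ moves $D^*$, so $\alpha^*\ne\alpha$. By \eqref{eq:movers} and Table~\ref{table} we have $S^+(\sigma)=\{\alpha,\alpha^*\}$, and only $\alpha$ moves $D$. Proposition~\ref{prop:facts}(d) excludes type $\sA_1\times\sA_1$. Hence $\sigma=\beta_1+\dots+\beta_k$, with support of type $\sA_k$, which proves (b). The roots $\beta_2,\dots,\beta_{k-1}$ lie in $S^p(\wm(Y))$, so they move no color of $Y$. The coroots of $\beta_1$ and $\beta_k$ are odd on $\sigma$, so $2\beta_1,2\beta_k\notin\SN(Y)$. Together with \eqref{eq:movers}, this shows that each of $\beta_1,\beta_k$ moves only one color of $Y$. This proves (c).

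(d) Definition~\ref{def:SN}(5) excludes $2\beta_i$. By (a), (b) and (c), all colors moved by $\beta_i$ are extremal. If $\beta_i$ were in $\Sigma$, Lemma~\ref{lem:elem}(a) would give $\<\beta_i^\vee,\tau\>\le0$.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $D$, $\alpha$ and $\beta_1,\dots,\beta_k$ be as in Lemma~\ref{lem:key}. Let $\tau\in\SN(\wm)\setminus S$ satisfy $\<\rho(D),\tau\>>0$ and $S^+(\tau)\subset\{\alpha,\beta\}$, where $\beta$ is adjacent to $\alpha$. Then $k\ge2$ and $\beta=\beta_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, $\rho(E)$ is positive on $\tau$ for some $E\in\{D^*\}\cup\D_Y$. As $\rho(E)$ is extremal and $\alpha^\vee$ is not, Definition~\ref{def:SN}(3) shows that $\rho(E)$ is a positive multiple of $\beta^\vee$. Hence $\<\beta^\vee,\sigma_D\>\ge0$. Since $\beta$ is adjacent to $\alpha$, this forces $\beta\in\supp(\sigma_D)$.
\end{proof}

\subsection{The missing roots}

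\begin{definition}
A \textbf{tie} is a pair $(\alpha,\alpha+\beta)$ of elements of $\SN(\wm)$, where $\{\alpha,\beta\}\subset S$ has type $\sA_2$.
\end{definition}

The next two propositions show that every element of $\SN(\wm)\setminus\Sigma$ belongs to a tie.

\begin{proposition}\label{prop:simple}
If $\alpha\in\SN(\wm)\setminus\Sigma$ is a simple root, then there is a tie $(\alpha,\tau)$ with $\tau\in\Sigma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elem}(a), $\alpha^\vee$ is not extremal, so $2\alpha\notin\Sigma$ by Lemma~\ref{lem:elem}(b). Hence $\alpha$ moves a non-extremal color $D$, with $\rho(D)=\alpha^\vee$. Since $\<\alpha^\vee,\sigma_D\>>0$, \eqref{eq:rootsY} gives a $\tau\in\Sigma$ with $\alpha\in S^+(\tau)$. As $\tau\ne\alpha$, it is not a simple root. By Lemma~\ref{lem:elem}(b), $S^+(\tau)$ has a second element. By Lemma~\ref{lem:elem}(c), the support of $\tau$ then has type $\sA_2$.
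\end{proof}

\begin{proposition}\label{prop:nonsimple}
If $\tau\in\SN(\wm)\setminus\Sigma$ is not a simple root, then there is a tie $(\alpha,\tau)$ with $\alpha\in\Sigma$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. Suppose that some $\mu\in\wm$ satisfies $\supp(\tau)\subset S^p(\mu)\ne S$. The monoid $\wm+\Z\mu$ has the same lattice and the same set $S^p$ as $\wm$, and $\E(\wm+\Z\mu)\subset\E(\wm)$. The coroots that occur in Definition~\ref{def:SN}(3) come from $S^+(\tau)\subset S^p(\mu)$. So $\tau\in\SN(\wm+\Z\mu)$, computed for the Levi subgroup. The induction hypothesis for the smooth variety $X(\mu)$ and Proposition~\ref{prop:loc} then give the claim. We may therefore assume:
\begin{equation}\label{eq:min}
\text{every $\mu\in\wm$ orthogonal to $\supp(\tau)$ is orthogonal to $S$.}
\end{equation}

By Theorem~\ref{thm:classif}, $\Sigma$ is a maximal set without conflicts, so some $\alpha\in S\cap\Sigma$ conflicts with $\tau$. Hence $\alpha$ moves a color $D$ with $\<\rho(D),\tau\>\ge1$. By Lemma~\ref{lem:elem}(a), $D$ is not extremal, and we use the notation of Lemma~\ref{lem:key}. Since $S^p(\mu_D)=S\setminus\{\alpha,\alpha^*\}$, \eqref{eq:min} shows that $\supp(\tau)$ contains $\alpha$ or $\alpha^*$.

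\underline{Case 1:} $\alpha\in\supp(\tau)$. We apply Lemma~\ref{lem:elem}(c). By Lemma~\ref{lem:elem}(b) we have $S^+(\tau)\ne\{\alpha\}$, which excludes $\tau=2\alpha$. In types $\sB_2$, $\sG_2$ and $\sC_n$ it follows that $S^+(\tau)=\{\beta\}$ with $\beta$ adjacent to $\alpha$. Lemma~\ref{lem:direction} then gives $\alpha\ne\alpha^*$, which is impossible in a component that is not simply laced. So $(\alpha,\tau)$ is a tie.

\underline{Case 2:} $\alpha\notin\supp(\tau)$ and $\beta_k=\alpha^*\in\supp(\tau)$. Then $k\ge2$, and the component of $\beta_k$ is simply laced. We derive a contradiction in three steps.

First, $\tau$ is of the form $\alpha_1+\dots+\alpha_n$ with support of type $\sA_n$. Otherwise, by Table~\ref{table} and Definition~\ref{def:SN}, all roots in $\supp(\tau)\setminus S^p(\wm)$ would have the same coroot on $\Z\wm$. This coroot spans an extremal ray by Lemma~\ref{lem:elem}(b). Choose $\mu\in\wm$ whose zero set in $\wm^\vee$ is that ray. By \eqref{eq:min} the ray contains $\alpha^\vee$, which is not extremal, a contradiction. As $\beta_k\notin S^p(\wm)$, it is an end of $\supp(\tau)$. Call the other end $\gamma$. We have $\<\beta_k^\vee,\tau\>=1$, so Lemma~\ref{lem:key}(d) gives $\beta_k,2\beta_k\notin\Sigma$ and $\rho(D^*)=\beta_k^\vee$.

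Second, $\supp(\tau)\subset\{\beta_1,\dots,\beta_k\}$. Let $D'$ be the other color moved by $\alpha$. It lies in $\D_Y$ by Lemma~\ref{lem:key}(c). Evaluating \eqref{eq:rel} at $\alpha$ and using Proposition~\ref{prop:facts}(c), we get $c_{D'}\ge1$. Since $\alpha\notin\supp(\tau)$,
\[
\<\rho(D'),\tau\>=\<\alpha^\vee,\tau\>-\<\rho(D),\tau\>\le-1.
\]
Evaluating \eqref{eq:rel} at $\tau$ now yields
\[
1\le\<\rho(D),\tau\>\le1-1+\sum_{E\in\D_Y\setminus\{D'\}}c_E\<\rho(E),\tau\>.
\]
So $\rho(E)$ is positive on $\tau$ for some $E\in\D_Y$. It is then a positive multiple of $\beta_k^\vee$ or of $\gamma^\vee$. It vanishes on $\sigma_D$ and $\beta_k^\vee$ does not, so $\<\gamma^\vee,\sigma_D\>=0$. The inner vertices of $\supp(\tau)$ lie in $S^p(\wm)$ and are also orthogonal to $\sigma_D$. On the other hand, a simple root outside $\supp(\sigma_D)$ and adjacent to it is not orthogonal to $\sigma_D$. So the path $\supp(\tau)$, which starts at $\beta_k$, cannot leave $\supp(\sigma_D)$. That is, $\tau=\beta_j+\dots+\beta_k$ for some $j<k$.

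Third, by \eqref{eq:rootsY} there is a $\sigma\in\Sigma$ with $\supp(\sigma)\subset\{\beta_1,\dots,\beta_k\}$ and $\beta_k\in S^+(\sigma)$. We know that $\sigma\ne\beta_k,2\beta_k$. Its support is not of type $\sA_1\times\sA_1$, by Proposition~\ref{prop:facts}(d), because only $\beta_k$ moves $D^*$. As $\beta_k$ is an end of the path, Table~\ref{table} leaves $\sigma=\beta_i+\dots+\beta_k$ with $i<k$. Both $i$ and $j$ are the largest index $l<k$ with $\beta_l\notin S^p(\wm)$. Thus $\tau=\sigma\in\Sigma$, a contradiction.
\end{proof}

\subsection{The parity rule}

\begin{proposition}\label{prop:parity}
Let $(\alpha,\tau)$ be a tie. Then $\alpha$ moves a non-extremal color, $m(\alpha)\ge2$ and $\tau=\beta_1+\beta_2$, in the notation of Definition~\ref{def:Sigma}. Exactly one of $\alpha$ and $\tau$ belongs to $\Sigma$. It is $\alpha$ if $m(\alpha)$ is odd, and $\tau$ if $m(\alpha)$ is even.
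\end{proposition}

\begin{proof}
Since $\<\alpha^\vee,\tau\>=1$, some element of $a(\alpha)$ is positive on $\tau$. So $\alpha$ conflicts with $\tau$, and they are not both in $\Sigma$.

We claim that $\alpha$ moves a non-extremal color $D$ with $\<\rho(D),\tau\>>0$. If $\alpha\in\Sigma$, this follows from Lemma~\ref{lem:elem}(a). If $\alpha\notin\Sigma$, we take the color with $\rho(D)=\alpha^\vee$, as in the proof of Proposition~\ref{prop:simple}. Lemma~\ref{lem:direction} now gives $\tau=\beta_1+\beta_2$, so that $m=m(\alpha)\ge2$.

The roots $\beta_1$ and $\beta_i+\beta_{i+1}$, $i<m$, lie in $\SN(\wm)$. Hence $\beta_1,\dots,\beta_m\in\Z\wm$, and each of their coroots takes the value $1$ on an element of $\SN(\wm)\setminus S$. By Lemma~\ref{lem:key}(d) and Definition~\ref{def:SN}(5), $\Sigma$ contains none of $\beta_2,\dots,\beta_m$ and none of $2\beta_1,\dots,2\beta_m$. If $m<k$, it does not contain $\beta_m+\beta_{m+1}$ either, by the maximality of $m$.

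By \eqref{eq:rootsY}, $\sigma_D=\beta_1+\dots+\beta_k$ is a nonnegative combination of elements of $\Sigma$ with support in $\{\beta_1,\dots,\beta_k\}$. By Lemma~\ref{lem:elem}(c) and the previous paragraph, those whose support meets $\{\beta_1,\dots,\beta_m\}$ are among $\beta_1$ and $\beta_i+\beta_{i+1}$, $i<m$. Their coefficients $n_0,\dots,n_{m-1}$ therefore satisfy
\[
\beta_1+\dots+\beta_m=n_0\beta_1+\sum_{i=1}^{m-1}n_i(\beta_i+\beta_{i+1}).
\]
So $n_{m-1}=1$ and $n_{i-1}+n_i=1$ for $1\le i<m$. If $m$ is odd, then $n_0=1$ and $\alpha\in\Sigma$. If $m$ is even, then $n_1=1$ and $\tau\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
If $m(\alpha)\ge2$, then $\alpha\ne\alpha^*$ lies in a simply laced component, and $(\alpha,\beta_1+\beta_2)$ is a tie. By Proposition~\ref{prop:parity} these are all the ties, and the member of a tie that is not in $\Sigma$ is the one deleted in the definition of $\Sigma^\circ_\wm$. By Propositions~\ref{prop:simple} and~\ref{prop:nonsimple}, no other element of $\SN(\wm)$ is missing from $\Sigma$. Hence $\Sigma=\Sigma^\circ_\wm$. This set has no conflicts by Theorem~\ref{thm:classif}, so it equals $\Sigma_\wm$.
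\end{proof}

\section{The criterion for smooth weight monoids}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By construction $\Sigma_\wm$ has no conflicts. By Theorem~\ref{thm:classif} there is an affine spherical variety $X_\wm$ with weight monoid $\wm$ and $\SN(X_\wm)=\Sigma_\wm$. Theorem~\ref{thm:criterion} gives the inequality, and shows that $X_\wm$ is smooth if equality holds. Conversely, if $X$ is smooth with weight monoid $\wm$, then $\SN(X)=\Sigma_\wm$ by Theorem~\ref{thm:roots}, and equality holds by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We test condition (iii) of Theorem~\ref{thm:criterion} for $X_\wm$. Linear programming and Smith normal forms take polynomial time \cite{Sch}. One finds $\E(\wm)$ by discarding the redundant inequalities. Table~\ref{table} yields $O(|S|^2)$ candidates, so $\SN(\wm)$ and $\Sigma_\wm$ can be computed directly from their definitions.

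The dual cone of $K$ is generated by the $\delta\in\E(\wm)$ that vanish on $\Qp\wm\cap\Qp\Sigma_\wm$. Finding them takes one linear program for each $\delta$. If they are linearly dependent, then $\wm$ is not smooth, by Lemma~\ref{lem:dual}(c). Otherwise the rays of $K$ are obtained by inverting a matrix, and one linear program for each ray determines $\HH_0$. It remains to evaluate the products $d(\lambda)$ for $\lambda\in\HH_0$ and to compute one Smith normal form.
\end{proof}

\section{The moduli scheme of a smooth weight monoid}\label{sec:moduli}

By \cite[\S 7]{ACF}, the scheme $\ms$ is an affine space if it is irreducible and no simple root is \emph{deviant} for $\wm$. We only need the following property of a deviant root $\alpha$: it lies in $\Z\wm$, and
\begin{equation}\label{eq:deviant}
\alpha^\vee=b_1\delta_1+b_2\delta_2,\qquad\<\delta_1,\alpha\>=\<\delta_2,\alpha\>=1,
\end{equation}
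for distinct $\delta_1,\delta_2\in\E(\wm)$ and distinct positive rational numbers $b_1,b_2$.

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
If some $m(\alpha)$ is at least $2$, then $\SN(\wm)$ contains a tie, and hence a conflict. Each of its elements lies in a maximal subset without conflicts, so there are at least two such subsets. By Theorem~\ref{thm:classif}, $\ms$ is reducible.

If all $m(\alpha)$ equal $1$, then $\SN(X)=\SN(\wm)$ by Theorem~\ref{thm:roots}, and $\ms$ is irreducible. Suppose that $\alpha$ satisfies \eqref{eq:deviant}. Then $\alpha^\vee$ is not extremal, so $2\alpha\notin\SN(X)$. Also $\alpha\notin\SN(X)$, since $\delta_1,\delta_2\in a(\alpha)$ and $\alpha^\vee\ne\delta_1+\delta_2$. So $\alpha$ moves a non-extremal color $D$ with $\rho(D)=\alpha^\vee$. Choose $E_i\in\D(X)$ with $\rho(E_i)=n_i\delta_i$, where $n_i$ is a positive integer. By Lemma~\ref{lem:key}(a), one of the coefficients $b_i/n_i$ equals $1$. As $b_1+b_2=2$, this gives $b_1=b_2=1$, a contradiction. Hence $\ms$ is an affine space.

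Finally, $m(\alpha)\ge2$ requires $\alpha\ne\alpha^*$, which happens only in the listed types. By Proposition~\ref{prop:parity} it also requires a non-extremal color. If $X$ is homogeneous, then $\D_Y$ is empty, and Lemma~\ref{lem:key}(a) shows that there is no such color.
\end{proof}

Reducible moduli schemes were exhibited in \cite[Example 3.20]{AB} and \cite[\S 7]{ACF}. The point of the following family is that its members are smooth, and that the component of the smooth variety depends on the parity of the rank.

\begin{example}\label{ex:parity}
Let $G=\mathrm{SL}(n+1)$ with $n\ge2$ and fundamental weights $\omega_i$. Let $\wm$ be generated by
\[
\lambda_j=j\omega_1+\omega_{n+1-j},\qquad1\le j\le n.
\]
The roots $u_j=\alpha_1+\dots+\alpha_{n+1-j}$ form a basis of the root lattice; let $y_1,\dots,y_n$ be the dual basis. We have $\lambda_j=u_1+\dots+u_j$. So $\Z\wm$ is the root lattice, $S^p(\wm)=\emptyset$, and
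\[
\E(\wm)=\{y_n,\alpha_2^\vee,\dots,\alpha_n^\vee\},\qquad a(\alpha_1)=\{y_n,\ y_1+\dots+y_n\}.
\]
By Definition~\ref{def:SN}, the set $\SN(\wm)$ consists of $\alpha_1$ and all the $\alpha_i+\alpha_{i+1}$, so that $m(\alpha_1)=n$. In our basis,
\[
\SN(\wm)=\{u_{n-1},u_n\}\cup\{u_j-u_{j+2}\colon1\le j\le n-2\}.
\]
The only conflict is the tie $(u_n,u_{n-1})$, and $\Sigma_\wm$ retains its member of odd index.

Hence $\lambda_1=u_1\in\N\Sigma_\wm$. The form $y_2+y_4+\cdots$ vanishes on $\Sigma_\wm$ and is positive on $\lambda_2,\dots,\lambda_n$. Therefore $F=\N\lambda_1$, $S'=\{\alpha_2,\dots,\alpha_{n-1}\}$ and $\Sigma'=\{u_j-u_{j+2}\colon2\le j\le n-2\}$. For $j\ge4$ we have, modulo $\Z F$,
\[
\lambda_3+\lambda_{j-2}-\lambda_j\equiv u_2+u_3-u_{j-1}-u_j\in\N\Sigma'\setminus\{0\}.
\]
So $\HH\subset\{\lambda_2,\lambda_3\}$, where $\lambda_3$ is omitted if $n=2$, and
\[
e(\wm,\Sigma_\wm)\le(n-1)+\binom{n-1}2=c(\wm,\Sigma_\wm).
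\]
By Theorem~\ref{thm:main}, $\wm$ is smooth. The scheme $\ms$ has two irreducible components, and $\alpha_1$ is a spherical root of the smooth variety exactly when $n$ is odd. A product of $r$ such monoids is smooth and has $2^r$ maximal adapted sets, of which Definition~\ref{def:Sigma} selects the only one that gives a smooth variety.
\end{example}

\end{document}
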